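# On the permanent locking of wave packets to their carrier wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formal asymptotics beyond all orders predict that, where the group and phase velocities coincide, an envelope soliton moves like a pendulum relative to its own carrier wave. We prove this law for bright solitons in a class of wave equations whose phase velocity has a global minimum. The law holds with a relative error that is small uniformly for all time, even when the radiation carries as much energy as the pinning barrier. A packet launched below a sharp threshold speed remains locked forever. The constant that sets the locking range, previously left to numerical fitting or computation, is expressed as an integral of the solution of a Volterra equation. This formula shows that the constant is generically nonzero, and fixes its sign for every nonlinearity with nonnegative coefficients.

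## I. Introduction

A bright soliton of the nonlinear Schrödinger equation (NLSE) has an arbitrary position and an arbitrary phase. The wave equation behind the NLSE only allows the envelope and the carrier to be translated together. The difference matters when the two travel at the same speed.

Kozyreff [1] studied this situation by optimally truncating the multiple-scale series. In units where the carrier has unit wave number and frequency, he found that the position $\theta$ of the envelope relative to the carrier obeys
$$\ddot\theta+\eta\frac{v_l^2}{4}\kappa\sin\kappa\theta=0,\qquad v_l=K\varepsilon^{-1/2}e^{-\kappa\pi/4\varepsilon}.\tag{1}$$
Here $1/\varepsilon$ is the width of the packet, $\kappa=2$ for an odd nonlinearity, and $\kappa=1$ otherwise. The derivation is formal and gives no time of validity, although a single swing of the pendulum takes an exponentially long time. The constants $K$ and $\eta=\pm1$ are left to numerics, so the analysis does not exclude $K=0$.

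For the models of Sec. II, we obtain three results.

First, Eq. (1), written as a first-order system, holds for solutions of the full wave equation **at all times**, with a uniformly small relative error.

Second, locking is **permanent**. A packet launched from the bottom of a well at any fixed fraction of $v_l$ never leaves that well. Above $v_l$, it escapes.

Third, the constants are given by
$$\eta K^2=2\pi\gamma\,\Gamma,\tag{2}$$
where $\gamma$ is the nonlinear coefficient of the NLSE and $\Gamma$ is the integral (7) below. If the nonlinearity has nonnegative coefficients, the integrand is nonnegative, and $K>0$, $\eta=1$ for every admissible dispersion law.

Apart from [1], earlier work mostly concerns steady packets. Symmetric ones were constructed for reversible ordinary differential equations in [2]. For the fifth-order KdV equation, Yang and Akylas [3] computed the exponentially small obstruction to asymmetric packets, and Calvo, Yang and Akylas [4] computed the associated eigenvalue, both formally. The description of the spectral tail by a Volterra system comes from [3], where the constant is extracted numerically from a singularity of the solution. Our formula uses only half of the interval leading to that singularity.

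For Hamiltonian systems with two degrees of freedom, Gaivão and Gelfreich [5] gave the corresponding separatrix splitting, with a numerically evaluated Stokes constant. Gaivão [6] made much of that theory rigorous and proved generic nonvanishing in a space of Hamiltonians. Positivity has been used to bound Stokes constants in other problems, for instance in [7]. Variational stability theorems such as [8] control the distance to a set of minimisers but do not resolve $\theta$.

Our dynamical argument uses the modulation and energy–momentum methods [9,10], familiar from solitons in external potentials [11]. Bernier and Faou [12] used band-limited approximate solitons in a similar way on a lattice, with the exponentially small terms bounded as errors. Here those terms drive the motion and must be computed.

## II. A general wave model

We consider
$$u_{tt}+\omega^2(-i\partial_x)u=f(u),\qquad f(u)=\sum_{j\ge2}f_ju^j,\tag{3}$$
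where $f$ is a real polynomial with primitive $F$, $F(0)=0$. This is the model of [1] with $x$ and $t$ exchanged, as in the elastic example there. Put $m(k)=\omega^2(k)-k^2$. We assume:

**(H1)** The function $m$ is smooth, even and polynomially bounded, and $\liminf_{k\to\infty}m/k^2>0$. It is positive except at $k=\pm1$, where it vanishes with $\mu=m''(1)/2>0$.

**(H2)** $\gamma=3f_3+4f_2^2/m(0)+2f_2^2/m(2)>0$.

Thus the phase velocity has a nondegenerate global minimum at $k=1$, and the NLSE is focusing. A beam on an elastic foundation, $m\propto(k^2-1)^2$, is an example. Nonlocal dispersion is allowed. We write
$$\alpha=\sqrt{\frac{2\mu}\gamma},\qquad \nu=-\frac{m'''(1)}{4\mu}-\frac{2f_2^2m'(2)}{\gamma\,m(2)^2},\qquad \delta=e^{-\kappa\pi/2\varepsilon},\qquad\Omega=\sqrt{\frac\delta\varepsilon}.\tag{4}$$

### A. The pinning constant

For sequences of functions supported in $p\ge0$, let
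$$(W*Z)_n(p)=\sum_j\int_0^pW_j(p')Z_{n-j}(p-p')\,dp'.$$
Let $f_*$ and $F_*$ denote $f$ and $F$ with powers replaced by convolution powers. With $\Lambda=3\kappa/4$, consider
$$m(n+p)W_n(p)=f_*(W)_n(p),\qquad0<p<\Lambda,\tag{5}$$
$$\sum_n\|W_n\|_{L^2(0,\Lambda)}<\infty,\qquad\|W_{\pm1}-\alpha(1\pm\nu p)\|_{L^2(0,p_0)}=O(p_0^{5/2})\quad(p_0\to0).\tag{6}$$
Only odd harmonics $n$ are present when $\kappa=2$. Let $W_<$ equal $W$ for $p<\kappa/2$ and zero beyond, and define
$$\Gamma=F_*(W_<)_{-\kappa}(\kappa).\tag{7}$$
For $f=f_2u^2$, for example,
$$\Gamma=\frac{f_2}3\sum_{n_1+n_2+n_3=-1}\ \iint_{\substack{p_1+p_2+p_3=1\\0<p_i<1/2}}W_{n_1}(p_1)W_{n_2}(p_2)W_{n_3}(p_3)\,dp_1dp_2 .$$

**Theorem 1.** *Problem (5)–(6) has a unique solution, given by a geometrically convergent iteration. If all $f_j\ge0$, then $\Gamma>0$. For fixed $m$, fixed $\kappa$ and a fixed degree bound of at least three, $\Gamma$ vanishes at most on a proper analytic subset of the coefficients satisfying (H2).*

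### B. The law of motion

From now on we work in the frame moving at speed $c=(1-\mu\varepsilon^2)^{1/2}$. Let $L$ be the operator with symbol $L(k)=m(k)+\mu\varepsilon^2k^2$. Equation (3) becomes
$$u_{tt}-2cu_{xt}+S'(u)=0,\qquad S(u)=\tfrac12\|u\|_L^2-\int F(u)\,dx,\tag{8}$$
where $\|u\|_L^2=\langle Lu,u\rangle$. Unlabelled norms and brackets are those of $L^2(\mathbb R)$. By (H1), $\|u\|_{H^1}\le C\varepsilon^{-1}\|u\|_L$. The semilinear problem (8) is therefore locally well posed in the norm $\|u\|_L+\|u_t\|$. It conserves
$$E=\tfrac12\|u_t\|^2+S(u),\qquad P=c\|u_x\|^2-\langle u_t,u_x\rangle .$$

Let $\xi=x-x_0$, $\varphi=x+\vartheta$, $\theta=x_0+\vartheta$ and $s(\xi)=\varepsilon\operatorname{sech}\varepsilon\xi$. Section III constructs profiles
$$\phi[x_0,\vartheta](x)=U(\xi,\varphi)=2\alpha s\cos\varphi+O(\varepsilon^2).$$
A small shift of the wave number, which sets the envelope in motion, deforms the profile along
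$$\zeta_1=-2\xi s\sin\varphi-\frac{4f_2\alpha}{m(2)}\xi s^2\sin2\varphi .$$

**Theorem 2.** *Fix $R>0$ and let $\varepsilon$ be small enough. Suppose that at $t=0$ one of the profiles satisfies $\|u-\phi\|_L+\|u_t\|\le R\delta^{1/2}$. Then the solution of (8) is global, and there are $C^1$ functions $x_0,\vartheta,v$ such that, for all $t\in\mathbb R$,*
$$\|u-\phi[x_0,\vartheta]\|_L+\|u_t\|\le C\delta^{1/2},\tag{9}$$
$$\dot x_0=v+o(\Omega),\qquad\dot\vartheta=O(\varepsilon\Omega),\qquad\dot v=-\frac\pi2\gamma\Gamma\kappa\,\Omega^2\sin\kappa\theta+o(\Omega^2).\tag{10}$$
*The errors, as $\varepsilon\to0$, are uniform in $t$ and in the data.*

This is Eq. (1) with the constants (2). By Gronwall's lemma, $\theta$ follows a pendulum orbit, up to $o(1)$, on every interval of length $O(1/\Omega)$, however late that interval begins.

**Theorem 3.** *Suppose $\Gamma\ne0$, and put $\theta_s=0$ if $\Gamma>0$ and $\theta_s=\pi/\kappa$ otherwise. Let the initial data be within $o(\delta^{1/2})$, in the norm of (9), of*
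$$u=\phi+\frac{\alpha v_0}\mu\zeta_1,\qquad u_t=0,$$
*where $\phi$ has phase $\theta_0$. Keep $\mathcal E=v_0^2/v_l^2+\sin^2[\kappa(\theta_0-\theta_s)/2]$ fixed as $\varepsilon\to0$.*

*If $\mathcal E<1$, then $\sin^2[\kappa(\theta-\theta_s)/2]\le\mathcal E+o(1)$ for all $t$, so $\theta$ never leaves its well. If $\mathcal E>1$, then $\theta$ crosses any prescribed number of wells once $\varepsilon$ is small enough.*

## III. Multiple scales

### A. Truncating the system

For $g(\xi,\varphi)=\sum_n\int\hat g_n(p)e^{i(p\xi+n\varphi)}dp$, define
$$|g|_y=\sum_n\|e^{yp}\hat g_n\|_{L^1},\qquad\|g\|_y=\sum_n\|e^{yp}\hat g_n\|_{L^2}.$$
Young's inequality gives $|gh|_y\le|g|_y|h|_y$ and $\|gh\|_y\le|g|_y\|h\|_y$. For real $g$, both norms are even in $y$. As a function of $x$, $g$ has supremum at most $|g|_0$ and $L^2$ norm at most $\sqrt{2\pi}\|g\|_0$. The operator $L$ acts as the multiplier $L(n+p)$.

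This multiplier is small not only at $p=0$ but also at $p=\pm\kappa$. We therefore let $\chi$ be the cutoff to the band $|p|\le\Lambda$, and solve
$$LU=\chi f(U).\tag{11}$$
Band-limited functions satisfy $|g|_y\le C\|g\|_y$.

Write $U=V+Y$, where $V$ contains the harmonics $\pm1$. For the other harmonics, $L(n+p)\ge(1+n^2)/C$ on the band. Let $\mathsf Q$ be the multiplier equal to $\chi/L$ on those harmonics and to zero on $\pm1$. Then $Y=\mathsf Qf(V+Y)$.

This equation has a power series solution $Y(V)$, majorised by the solution of the scalar equation $Y=C\sum|f_j|(V+Y)^j$. The term of degree $j$ is a multilinear map bounded by $C^j$ in $|\cdot|_y$. The same bound holds when its value and one argument are measured in $\|\cdot\|_y$. The constants do not depend on $y$ or $\varepsilon$. For small $|V|_y$, Eq. (11) thus reduces to
$$LV=\mathcal R(V)=\chi\big[f_3V^3+2f_2^2V\mathsf Q(V^2)\big]_{\pm1}+O(V^5).\tag{12}$$
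Even degrees are absent because an even number of indices $\pm1$ cannot sum to $\pm1$.

### B. Leading orders

For $0\le y<\pi/2\varepsilon$, let $z=\pi/2\varepsilon-y$ be the distance to the complex singularity of $s$. Since $\hat s=\frac12\operatorname{sech}(\pi p/2\varepsilon)$,
$$\sigma(y):=|s|_y=\frac{\varepsilon}{\cos\varepsilon y},\qquad\frac1z\le\sigma\le\frac\pi{2z}.$$
Say that $g$ has *order* $j\ge1$ if it has finitely many harmonics and
$$|\hat g_n(p)|\le C(\varepsilon+|p|)^{j-1}e^{-\pi|p|/2\varepsilon}.$$
Then $|g|_y\le C\sigma^j$ and $\|g\|_y\le C\sigma^{j-1/2}$. Orders add under multiplication, and both $\varepsilon$ and $D=-i\partial_\xi$ raise the order by one. The function $(1-\chi)g$ has arbitrarily high order. Both $s$ and $\varepsilon\xi s$ have order one.

Let $V=Ae^{i\varphi}+\text{c.c.}$ with $A$ of order one, and put $\mu_3=m'''(1)/6$. Up to terms of order five, Eq. (12) reads
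$$\big[\mu(D^2+\varepsilon^2)+\mu_3D^3+2\mu\varepsilon^2D\big]A=\gamma|A|^2A-\frac{2f_2^2m'(2)}{m(2)^2}\bar A\,D(A^2).$$
Take $A=\alpha(s+ih)$ with $h$ real and of order two, and introduce
$$\ell_+=D^2+\varepsilon^2-6s^2,\qquad\ell_-=D^2+\varepsilon^2-2s^2 .$$
The terms of order three cancel because $s''=\varepsilon^2s-2s^3$. Those of order four give
$$\mu\ell_-h=(2\mu-\mu_3)\varepsilon^2s'-4\mu\nu s^2s'.$$
Since $\ell_-s'=4s^2s'$ and $\ell_-(\xi s)=-2s'$, a solution is
$$h=-\nu s'+\Big(\frac{\mu_3}{2\mu}-1\Big)\varepsilon^2\xi s .$$
Hence $V^0=\chi[\alpha(s+ih)e^{i\varphi}+\text{c.c.}]$ satisfies
$$\|\mathcal R(V^0)-LV^0\|_y\le C\sigma^{9/2}\tag{13}$$
whenever $\sigma$ is small.

### C. Soliton solution

With $V=V^0+d$, we seek a band-limited fixed point of
$$\mathcal T(d)=L^{-1}\mathcal R(V^0+d)-V^0 .$$
The numerical constant in the next lemma will be essential.

**Lemma 1.** *There are constants $C$ and $\sigma_0$ with the following property. Given $d,d'$, there is a function $G$, independent of $y$ and with $\hat G\ge0$, such that*
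$$\big|\widehat{\mathcal T(d)}-\widehat{\mathcal T(d')}\big|\le\Big(\frac1{p^2+\varepsilon^2}+C\Big)\hat G,\qquad\|G\|_y\le7\sigma^2\|d-d'\|_y\tag{14}$$
*for every $y$ with $\sigma\le\sigma_0$ and $\|d\|_y,\|d'\|_y\le\sigma^2$.*

*Proof.* Put $a=d-d'$ and $V_s=2\alpha s\cos\varphi$. Both arguments of $\mathcal R$ are within $C\sigma^2$ of $V_s$ in $|\cdot|_y$. Up to an error $C\sigma^3\|a\|_y$, the difference of the two values of $\mathcal R$ is therefore
$$\chi\big[3f_3V_s^2a+2f_2^2a\,\mathsf Q(V_s^2)+4f_2^2V_s\mathsf Q(V_sa)\big]_{\pm1}.$$
On the harmonics $n=0,\pm2$, the symbol of $\mathsf Q$ at frequency $p'$ differs from $1/m(n)$ by at most $C(\varepsilon+|p'|)$. In the second term this difference gains a factor $\sigma$. In the third we use $|p'|\le|p|+|p-p'|$, where $p$ is the output frequency and $p-p'$ is the frequency of the outer factor $s$. Since $\gamma\alpha^2=2\mu$, the $n$th harmonic of the difference is
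$$2\mu\chi\big[s^2(2a_n+a_{-n})\big]+\rho_n,\qquad|\hat\rho|\le\hat G_1+|p|\hat G_2,\tag{15}$$
with $\|G_1\|_y\le C\sigma^3\|a\|_y$ and $\|G_2\|_y\le C\sigma^2\|a\|_y$.

Let $\mu\hat G_0$ be the modulus of the transform of the first term in (15). Then $\|G_0\|_y\le6\sigma^2\|a\|_y$. For any $\lambda>0$ and small $\varepsilon$, we have on the band
$$\frac\mu{L(\pm1+p)}\le\frac{1+\lambda}{p^2+\varepsilon^2}+C_\lambda,\qquad\frac{|p|}{L(\pm1+p)}\le\frac\lambda{p^2+\varepsilon^2}+C_\lambda .$$
Take $G=(1+\lambda)(G_0+G_1/\mu)+\lambda G_2$, and choose first $\lambda$ and then $\sigma_0$ small. ∎

We now solve $d=\mathcal T(d)$ at $y=0$, among real functions with real Fourier transforms. In the ball $\|d\|_0\le\varepsilon^2$, Eq. (15) shows that $\mathcal T-\mathcal K$ has Lipschitz constant $O(\varepsilon)$, where
$$(\mathcal Kd)_n=2\chi(D^2+\varepsilon^2)^{-1}s^2(2d_n+d_{-n}).$$
Removing $\chi$ changes $\mathcal K$ by $O(\varepsilon^2)$. After rescaling $\xi$, what remains is a compact operator independent of $\varepsilon$. Its fixed vectors satisfy $\ell_+\operatorname{Re}d_1=0$ and $\ell_-\operatorname{Im}d_1=0$.

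The kernels of $\ell_+$ and $\ell_-$ are spanned by $s'$ and $s$, respectively. In our class $\operatorname{Re}d_1$ is even and $\operatorname{Im}d_1$ is odd, so there is no nonzero fixed vector. Hence $(1-\mathcal K)^{-1}$ is uniformly bounded, and it preserves band limitation.

By (13), $\|\mathcal T(0)\|_0\le C\varepsilon^{5/2}$. The map $(1-\mathcal K)^{-1}(\mathcal T-\mathcal K)$ is therefore a contraction of the ball. Its fixed point satisfies $\|d\|_0\le C\varepsilon^{5/2}$ and defines $U$.

## IV. The spectral tail

### A. Outer estimate up to the singularity

Put $N(y)=\|d\|_y$, which is finite and continuous because $d$ is band-limited. Consider an interval $[0,y_1]$ on which $N\le\sigma^2$ and $\sigma\le\sigma_0$. By (13) and (14),
$$|\hat d|\le\Big(\frac1{p^2+\varepsilon^2}+C\Big)\hat G,\qquad\|G\|_y\le7\sigma^2N+C\sigma^{9/2}.$$
Insert Taylor's formula $e^{yp}=1+yp+p^2\int_0^y(y-y')e^{y'p}dy'$, and use $|1+yp|/(p^2+\varepsilon^2)\le C\varepsilon^{-2}$. This gives
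$$N(y)\le C\sigma^{5/2}+C\sigma^2N(y)+\int_0^y(y-y')\big(7\sigma^2N+C\sigma^{9/2}\big)(y')\,dy'.\tag{16}$$

We compare $N$ with $\Phi=\sigma^{5/2}\cosh(5\varepsilon y/2)$, which lies between $\sigma^{5/2}$ and $C\sigma^{5/2}$. The identity $(\sigma^j)''=j(j+1)\sigma^{j+2}-j^2\varepsilon^2\sigma^j$ implies $\Phi''\ge\frac{35}4\sigma^2\Phi$. Since $\Phi'(0)=0$,
$$\int_0^y(y-y')\sigma^2\Phi\,dy'\le\tfrac4{35}\Phi(y).$$
Thus (16) yields
$$\sup N/\Phi\le C+\big(\tfrac45+C\sigma_0^2\big)\sup N/\Phi .$$
For small $\sigma_0$ we get $N\le C\sigma^{5/2}<\sigma^2$, so the interval can be extended. Consequently there is a constant $z_0$ such that
$$\|d\|_y\le C\sigma^{5/2}\qquad\text{for }0\le y\le y_*=\frac\pi{2\varepsilon}-z_0 .\tag{17}$$

In this range it follows that
$$|U-2\alpha s\cos\varphi|_y\le C\sigma^2,\qquad\|U-2\alpha s\cos\varphi\|_y\le C\sigma^{3/2},\tag{18}$$
$$\Big|Y-2f_2\alpha^2s^2\Big(\frac1{m(0)}+\frac{\cos2\varphi}{m(2)}\Big)\Big|_y\le C\sigma^3.\tag{19}$$
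The bounds (18) persist under differentiation in $\varphi$, by induction from $Y=\mathsf Qf(U)$, because $\partial_\varphi\mathsf Q$ is bounded. Using them at $y=\pm\pi/4\varepsilon$ shows that each $\xi$-derivative gains a factor $\varepsilon$ at $y=0$.

Finally, $S'(\phi)=-(1-\chi)f(U)$, and $f(U)$ has bounded spectral support in $p$. The bound at $\pm y_*$ and $e^{-\Lambda y_*}\le C\delta^{3/4}$ give
$$\|S'(\phi)\|+\|\partial_{x_0}S'(\phi)\|\le C\delta^{3/4}.\tag{20}$$

### B. Inner equation

Define $\tilde g_n(p)=e^{\pi p/2\varepsilon}\hat g_n(p)$. This operation commutes with multipliers and with convolution. Applying our norms directly to functions of $p$, we have $\|g\|_y=\|\tilde g\|_{-z}$. As $\varepsilon\to0$, $\tilde s$ tends boundedly to the unit step function, and
$$\tilde V^0_{\pm1}\to W^0_{\pm1}=\alpha(1\pm\nu p)\mathbf 1_{[0,\Lambda]}\quad\text{in }L^2.$$

Let $\mathcal R_0$ be $\mathcal R$ with $L$ replaced by $m$. For $b$ supported in $[0,\Lambda]$, put
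$$\mathcal T_0(b)=m^{-1}\mathcal R_0(W^0+b)-W^0 .$$
The proofs of (13) and Lemma 1 apply with $\varepsilon=0$, with $\hat s$ replaced by the step function, and with $\sigma=1/z$. Moreover,
$$\frac{e^{-zp}}{p^2}=\int_z^\infty(z'-z)e^{-z'p}dz',\qquad\int_z^\infty(z'-z)z'^{-9/2}dz'=\tfrac4{35}z^{-5/2}.\tag{21}$$

Use the norm $[b]=\sup_{z\ge z_0}z^{5/2}\|b\|_{-z}$. On the ball $[b]\le z_0^{1/2}$, the map $\mathcal T_0$ has Lipschitz constant at most $\frac45+Cz_0^{-2}$, and $[\mathcal T_0(0)]\le C$. For large $z_0$ it is a contraction of that ball. Its fixed point $b$, completed by the remaining harmonics, gives a solution $W$ of (5).

The second condition in (6) is equivalent to $[b]<\infty$. Any solution of (5)–(6) therefore lies in the ball for large $z_0$. Its other harmonics are then small in $|\cdot|_{-z_0}$, so they are given by the power series of Sec. III A. This proves existence and uniqueness in Theorem 1.

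### C. Matching

We claim that
$$\sum_n\|\tilde U_n-W_n\|_{L^2}\to0,\tag{22}$$
where $W$ is extended by zero outside $[0,\Lambda]$. Let $\Delta(z)=\limsup_{\varepsilon\to0}\|\tilde d-b\|_{-z}$. By (17), $\Delta\le Cz^{-5/2}$.

Fix $z\ge z_0$ and $0<p_0<1/z$. Using (17) at distance $1/p_0$ from the singularity shows that the region $p<p_0$ contributes at most $Cp_0^{5/2}$ to $\Delta(z)$. Using it at $y=0$ shows that $\tilde d\,\mathbf 1_{p<0}\to0$ in $L^2$.

The multiplier $\mathsf Q$ converges uniformly as $\varepsilon\to0$, and so does $1/L$ on $p_0\le p\le\Lambda$. On that interval, therefore,
$$\tilde d-b=\mathcal T_0(\tilde d\,\mathbf 1_{p>0})-\mathcal T_0(b)+o(1)\quad\text{in }L^2.$$
Apply Lemma 1 and (21). On $p\ge p_0$ the integrand in $z'$ is dominated by $Cz'e^{-p_0z'}$, so we may take the upper limit under the integral. Letting $p_0\to0$ afterwards gives
$$\Delta(z)\le Cz^{-2}\Delta(z)+7\int_z^\infty(z'-z)z'^{-2}\Delta(z')\,dz'.$$
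The finite number $\sup z^{5/2}\Delta$ is thus at most $\frac45+Cz_0^{-2}$ times itself, and must vanish. The other harmonics converge by continuity of their power series. This proves (22).

## V. The pinning potential

### A. Amplitude

By translation invariance, $S(\phi)$ is a function $\mathcal S(\theta)$ of $\theta$ alone. With $g=\frac12ULU-F(U)$,
$$\mathcal S(\theta)=\int g(\xi,\xi+\theta)\,d\xi=\mathcal S_0+4\pi\sum_{n>0}e^{-\pi n/2\varepsilon}\,\tilde g_{-n}(n)\cos n\theta .$$
Only multiples of $\kappa$ occur, and band limitation bounds the number of terms.

The function $\tilde g$ is a sum of convolutions of at least two $L^2$ factors. By (11) and (22), it converges uniformly to $\frac12W*mW-F_*(W)$. We evaluate this limit at $(n,p)=(-\kappa,\kappa)$, writing $W=W_<+W_>$.

In the quadratic term, the two factors have opposite values of $n+p$. The even symbol $m$ may therefore be placed on either of them. Exactly one factor has $p<\kappa/2$, and for such $p$ Eq. (5) involves only $W_<$. At the point considered, this gives
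$$\tfrac12W*mW=W_>*mW_<=W_>*f_*(W_<).$$
Terms with two factors $W_>$ vanish at $p=\kappa$, so at the same point
$$F_*(W)=F_*(W_<)+W_>*f_*(W_<).$$
The terms containing $W_>$ cancel, and the limit equals $-\Gamma$. Hence
$$\mathcal S(\theta)=\mathcal S_0-4\pi\Gamma\delta\cos\kappa\theta+o(\delta)\quad\text{in }C^1.\tag{23}$$
The same Fourier expansion, applied to $g=(U_\xi+U_\varphi)^2$, gives a constant $P_0$ such that
$$c\|\phi_x\|^2=P_0+O(\delta)\quad\text{in }C^1.\tag{24}$$

### B. Sign

Suppose all $f_j\ge0$. Since $m\ge0$, the map $m^{-1}\mathcal R_0$ and the series for the other harmonics preserve nonnegativity. Start the iteration from $\max(W^0,0)$. This function agrees with $W^0$ near $p=0$, so the corresponding $b$ lies in the contraction ball for large $z_0$. Hence $W\ge0$.

By (H2), $f_2$ or $f_3$ is positive. Using the equation for $W_0$ in the first case, Eq. (5) gives
$$W_{\pm1}\ge C^{-1}\,W_{\pm1}*W_1*W_{-1}\quad\text{on }(0,\Lambda),$$
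where the convolutions are in $p$. By (6) and the Cauchy–Schwarz inequality, $W_1*W_{-1}=\alpha^2p+O(p^2)$, which is positive on some interval $(0,p_1)$. Also by (6), $W_{\pm1}$ does not vanish identically near zero. It is therefore positive almost everywhere on $(0,p_1)$, then on $(0,2p_1)$, and so on up to $\Lambda$.

Every term in (7) is nonnegative. If $\kappa=2$, the quartic term with indices $(-1,-1,-1,1)$ is positive. If $\kappa=1$, then $f_j>0$ for some even $j$, and a choice of $j+1$ indices $\pm1$ with sum $-1$ gives a positive term. Thus $\Gamma>0$.

The contraction estimates hold uniformly for complex coefficients near any admissible real ones, since $\gamma\alpha^2=2\mu$ remains true. Hence $\Gamma$ is analytic in the coefficients. The set $\gamma>0$ is connected, both among all polynomials and among odd ones, and it contains points where $\Gamma>0$. This completes the proof of Theorem 1. ∎

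For a purely quadratic nonlinearity with $f_2<0$, such as the beam in [1], apply the theorem to $-u$. The locked packet then has a trough at its centre, as found formally for the fifth-order KdV equation in [4].

## VI. Soliton equation of motion

### A. Collective coordinates

Write $u=\phi+w$, and put
$$q=u_t-2cw_x,\qquad\mathcal N=\|w\|_L+\|u_t\|,\qquad\mathcal H=S''(\phi),$$
$$\phi_1=\partial_{x_0}\phi,\qquad\phi_2=\partial_\vartheta\phi=\phi_x+\phi_1,\qquad\zeta_2=2s\cos\varphi .$$
By (18), in $L^2$,
$$\partial_x\phi_1=2\alpha s'\sin\varphi+O(\varepsilon^{5/2}),\qquad\partial_x\phi_2=-2\alpha s\cos\varphi+O(\varepsilon^{3/2}).$$
Using $\int s^2=2\varepsilon$, we obtain
$$\begin{aligned}\langle\partial_x\phi_1,\zeta_1\rangle&=2\alpha\varepsilon+O(\varepsilon^2),&\langle\partial_x\phi_2,\zeta_1\rangle&=O(\varepsilon),\\ \langle\partial_x\phi_1,\zeta_2\rangle&=O(\varepsilon^3),&\langle\partial_x\phi_2,\zeta_2\rangle&=-4\alpha\varepsilon+O(\varepsilon^2).\end{aligned}\tag{25}$$

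We fix $x_0$ and $\vartheta$ by
$$\langle q,\zeta_1\rangle=\langle q,\zeta_2\rangle=0.\tag{26}$$
By (25), the inverse Jacobian of these conditions is bounded by a power of $1/\varepsilon$, as are their second derivatives. Since $\delta$ is exponentially small, the implicit function theorem gives $C^1$ parameters as long as $\mathcal N\le\delta^{2/5}$. Initially it shifts the parameters by $O(\varepsilon^{-C}\delta^{1/2})$ and leaves $\mathcal N\le\varepsilon^{-C}\delta^{1/2}$.

### B. Control of the radiation

Let $\varrho=\varepsilon^{1/3}$ and decompose
$$w=(Be^{i\varphi}+\text{c.c.})+r,\qquad B=B_1+iB_2,\tag{27}$$
where the first part contains the wave numbers within $\varrho$ of $\pm1$. The Appendix proves the following.

**Lemma 2.** *The form $\mathcal H$ is uniformly bounded in $\|\cdot\|_L$, and there is $c_1>0$ such that*
$$\langle\mathcal Hw,w\rangle\ge c_1\|w\|_L^2-C\varepsilon\big(\langle B_1,s\rangle^2+\langle B_1,\varepsilon\xi s\rangle^2+\langle B_2,s\rangle^2\big),\tag{28}$$
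$$\langle\mathcal Hw,\zeta_1\rangle=-4\mu\langle B_2,s'\rangle+O(\varrho\varepsilon^{1/2})\|w\|_L,\tag{29}$$
$$|\langle f''(\phi)\phi_1,w^2\rangle|\le C\varrho^2\|w\|_L^2.\tag{30}$$

Assume $\mathcal N\le\delta^{2/5}$. By (20), the linear and cubic terms in the expansion of the energy are $o(\delta)$. Together with (24), this gives
$$E=\mathcal S(\theta)+\tfrac12\|u_t\|^2+\tfrac12\langle\mathcal Hw,w\rangle+o(\delta),\tag{31}$$
$$P=P_0-\langle q,\phi_x\rangle+O(\delta+\varepsilon^{-2}\mathcal N^2).\tag{32}$$
These two expansions do not require (26).

For $g=s$, $s'$ or $\xi s$, we have $\langle w,g\cos\varphi\rangle=\langle B_1,g\rangle$ and $\langle w,g\sin\varphi\rangle=-\langle B_2,g\rangle$, up to $\|w\|$ times a factor smaller than any power of $\varepsilon$. Integrating by parts in (26) and (32), we find
$$|\langle B_1,\varepsilon\xi s\rangle|+|\langle B_2,s\rangle|\le C\varepsilon^{1/2}\mathcal N,$$
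$$|\langle B_1,s\rangle|\le C\big(|P-P_0|+\delta+\varepsilon^{1/2}\mathcal N\big).$$
Substituting in (28) and (31), we obtain, for some $c_2>0$,
$$\mathcal S(\theta)+c_2\mathcal N^2\le E+C\varepsilon(P-P_0)^2+o(\delta).\tag{33}$$

For the data of Theorem 2, Eqs. (31) and (32) give $E=\mathcal S_0+O(\delta)$ and $P-P_0=O(\Omega)$. Both quantities are conserved, so (23) and (33) imply $\mathcal N\le C\delta^{1/2}$. This improves the assumption $\mathcal N\le\delta^{2/5}$. By continuity, the solution and its decomposition exist for all time, and (9) holds.

### C. Velocity and acceleration

For $\zeta=\zeta_1$, $\zeta_2$ or $\phi_1$, Eq. (8) gives
$$\frac d{dt}\langle q,\zeta\rangle=-\langle S'(u),\zeta\rangle+2c\langle\dot x_0\,\partial_x\phi_1+\dot\vartheta\,\partial_x\phi_2,\zeta\rangle+\langle q,\dot\zeta\rangle.\tag{34}$$
Define the mass $M=4\alpha^2\varepsilon/\mu=8\varepsilon/\gamma$, and define $v$ by
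$$Mv=\langle q,\phi_1\rangle=-4\alpha\langle B_2,s'\rangle+O(\varepsilon^2\Omega).\tag{35}$$
In particular $v=O(\Omega)$.

First take $\zeta=\zeta_1$ and $\zeta_2$ in (34). The left side vanishes, and the last term is $O(\varepsilon^{-C}\delta^{1/2})(|\dot x_0|+|\dot\vartheta|)$. Moreover, $S'(u)=\mathcal Hw+O(\delta^{3/4})$ with the error in $L^2$, and $\|\zeta_2\|_L\le C\varepsilon^{3/2}$. Equations (25), (29) and (35) then give
$$(1+O(\varepsilon))\dot x_0+O(1)\dot\vartheta=v+O(\varrho\Omega),$$
$$O(\varepsilon^2)\dot x_0+(1+O(\varepsilon))\dot\vartheta=O(\varepsilon\Omega).$$
These imply the first two relations in (10).

Next take $\zeta=\phi_1$. We have $\langle\partial_x\phi_1,\phi_1\rangle=0$ and, by (24),
$$\langle\partial_x\phi_2,\phi_1\rangle=\langle\phi_{xx},\phi_1\rangle=-\tfrac12\partial_{x_0}\|\phi_x\|^2=O(\delta).$$
The middle term of (34) is thus $O(\varepsilon\Omega\delta)$. The last term satisfies
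$$|\langle q,\dot\phi_1\rangle|\le C\varepsilon^{-1}\delta^{1/2}\big(\varepsilon^{5/2}|\dot x_0|+\varepsilon^{3/2}|\dot\vartheta|\big)\le C\varepsilon\delta .$$
For the first term, Taylor expansion gives
$$\langle S'(u),\phi_1\rangle=\mathcal S'(\theta)+\langle w,\partial_{x_0}S'(\phi)\rangle-\tfrac12\langle f''(\phi)\phi_1,w^2\rangle+O(\varepsilon^{-C}\delta^{3/2}).$$
The term linear in $w$ is $O(\varepsilon^{-1}\delta^{5/4})$ by (20), and the quadratic term is $O(\varepsilon^{2/3}\delta)$ by (30). Therefore, for all $t$,
$$M\dot v=-\mathcal S'(\theta)+O(\varepsilon^{2/3}\delta).\tag{36}$$
With (23), this proves Theorem 2. ∎

### D. Locking threshold

For the data of Theorem 3, Eq. (29) gives $\langle\mathcal H\zeta_1,\zeta_1\rangle=4\mu\varepsilon(1+o(1))$. Equations (25), (31) and (32) then yield
$$E=\mathcal S(\theta_0)+\tfrac12Mv_0^2+o(\delta),\qquad P-P_0=o(\Omega).$$
By (23) and (2),
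$$\mathcal S(\theta)=\mathcal S(\theta_s)+\tfrac12Mv_l^2\sin^2\frac{\kappa(\theta-\theta_s)}2+o(\delta).$$
The statement for $\mathcal E<1$ now follows from (33).

For $\mathcal E>1$, Eq. (25) gives $\langle q,\phi_1\rangle=Mv_0+o(\varepsilon\Omega)$ at $t=0$. The initial adjustment (26) changes this by only $O(\varepsilon^{-C}\delta)$, because $\langle\partial_x\phi_j,\phi_1\rangle=O(\delta)$ for $j=1,2$. Thus $v(0)=v_0+o(\Omega)$. By (10) and Gronwall's lemma, $\theta$ follows a rotating pendulum orbit on $|t|\le T/\Omega$ for every fixed $T$. This proves Theorem 3. ∎

## VII. Conclusions and perspectives

Near a global minimum of the phase velocity, the pendulum law is a theorem about the full wave equation, and locking lasts forever. No decay estimate for the radiation is needed. The conservation laws keep its energy at the level of the barrier. Its force on the envelope is nevertheless much weaker than the pinning force, because it involves the gradient of a wide envelope, whereas the barrier varies over one wavelength.

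Several claims of [1] remain formal. We have not treated dark solitons, nonlinearities containing derivatives, or the conjectured bound states. Nor do we prove that a packet above threshold rotates forever.

We have also excluded other extrema of the phase velocity, and we expect that some restriction of this kind is necessary. If $m$ has another zero, at distance $p_r<\kappa/2$ from a harmonic of the carrier, the packet should emit a wave of amplitude about $e^{-\pi p_r/2\varepsilon}$. The recoil would then be exponentially larger than the pinning force. This last argument is only heuristic.

## Appendix: Proof of Lemma 2

Let $w_1=Be^{i\varphi}+\text{c.c.}$ By (H1),
$$\|w\|_L^2=2\mu(1+O(\varrho))\big(\|B'\|^2+\varepsilon^2\|B\|^2\big)+\|r\|_L^2,\qquad\|r\|\le C\varrho^{-1}\|w\|_L .$$
By (18), $f'(\phi)=4f_2\alpha s\cos\varphi+O(\varepsilon^2)$ uniformly. Up to $O(\varrho)\|w\|_L^2$, therefore,
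$$\langle\mathcal Hw,w\rangle=\|w_1\|_L^2+\|r\|_L^2-\langle f'(\phi),w_1^2\rangle-2\langle4f_2\alpha s\cos\varphi\,w_1,r\rangle .$$

By (18) at $y=\pm\pi/4\varepsilon$, the part of $f'(U)$ with $|p|>\varrho$ is smaller than any power of $\varepsilon$. Only its harmonics $0,\pm2$ then pair with $w_1^2$. To the same accuracy as above, Eq. (19) gives
$$\langle f'(\phi),w_1^2\rangle=2\alpha^2\int s^2\Big[\Big(6f_3+\frac{4f_2^2}{m(0)}\Big)|B|^2+\Big(3f_3+\frac{2f_2^2}{m(2)}\Big)\operatorname{Re}B^2\Big].$$

For the cross term, define
$$JB=2f_2\alpha s\Big[\frac{2B_1}{m(0)}+\frac{Be^{2i\varphi}+\text{c.c.}}{m(2)}\Big].$$
Apart from negligible tails, its spectrum lies within $2\varrho$ of $0$ and $\pm2$. Hence, again up to $O(\varrho)\|w\|_L^2$, the cross term is $-2\langle LJB,r\rangle$, and
$$\|JB\|_L^2=f_2^2\alpha^2\int s^2\Big[\frac{16B_1^2}{m(0)}+\frac{8|B|^2}{m(2)}\Big].$$

Complete the square in $r$. The coefficients of $\alpha^2s^2B_1^2$ and $\alpha^2s^2B_2^2$ add up to $-6\gamma$ and $-2\gamma$, respectively. Thus
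$$\langle\mathcal Hw,w\rangle=2\mu\langle\ell_+B_1,B_1\rangle+2\mu\langle\ell_-B_2,B_2\rangle+\|r-JB\|_L^2+O(\varrho)\|w\|_L^2.\tag{A1}$$
This proves boundedness.

For $\varepsilon=1$, the form of $\ell_+$ is coercive in $H^1$ on functions orthogonal to $s$ and $\xi s$ [9]. The form of $\ell_-$ is coercive on functions orthogonal to its ground state $s$. Rescaling these two statements, and using $\|JB\|_L\le C\varepsilon\|B\|$, gives (28).

Up to negligible tails, the decomposition (27) of $\zeta_1$ has $B=i\xi s$ and $r=JB$. Moreover $\|\zeta_1\|_L\le C\varepsilon^{1/2}$. Polarising (A1) and using $\ell_-(\xi s)=-2s'$ gives (29).

Finally, $f''(\phi)\phi_1=-4f_2\alpha s'\cos\varphi+O(\varepsilon^3)$ uniformly, and the first term pairs negligibly with $w_1^2$. Therefore
$$|\langle f''(\phi)\phi_1,w^2\rangle|\le C\varepsilon^2\|w\|\|r\|+C\varepsilon^3\|w\|^2\le C\varrho^2\|w\|_L^2,$$
which is (30). ∎
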